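# The weak-noise law of activated escape in closed Hamiltonian systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** White noise lets particles leave a potential well that is closed for the noiseless motion. Simulations by Nieto, Seoane and Sanjuán gave two algebraic laws for the average escape time $\bar T$ as a function of the noise intensity $\xi$, with exponents near $0.66$ at high noise and $0.25$ at low noise. Here we obtain the weak-noise limit analytically, without assuming ergodicity or integrability. We prove that $\xi\bar T$ converges, and we identify the limit through a variational problem for first integrals. The limit is positive at every energy below the escape energy, so the exponent is $1$. At the escape energy we prove that $\bar T\ge c\,\xi^{-2/3}$, which excludes $0.25$ as a limiting exponent, and that a single elliptic periodic orbit with twist makes the exponent equal to $1$. We construct such orbits for the Barbanis potential. For the Hénon–Heiles system at exactly $E=1/6$, the bounds $2/3$ and $1$ on the exponent are unconditional, while the value $1$ requires the twist of one of its islands.

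## I. INTRODUCTION

Escape from a potential well is a basic problem of chaotic scattering, with applications from galactic dynamics to chemical reactions. Random forces change it qualitatively. In area-preserving maps they release orbits from Kolmogorov–Arnold–Moser (KAM) islands, and simulations and random-walk models indicate a release time inversely proportional to the noise variance [1,2].

Nieto, Seoane and Sanjuán [3] considered a Hamiltonian system that is closed without noise. They launched particles in the Hénon–Heiles potential at the escape energy $E_e=1/6$ and fitted $\bar T=\alpha\xi^{-\beta}$ for $10^{-9}\le\xi\le10^{-3}$. They found $\beta\approx0.6611$ at high noise and $\beta\approx0.2454$ at low noise, and attributed the change to the stickiness of the islands. They reported the same behavior for the Barbanis potential. As far as we know, neither exponent has been derived.

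On the mathematical side, averaging theory describes weak noise when the structure of the orbits is known [4,5]. For uniformly elliptic noise and a general incompressible flow, Berestycki, Hamel and Nadirashvili [6] expressed the limiting principal eigenvalue through first integrals; see also [7,8]. We borrow that idea. Those results do not cover the present problem, because the noise acts only on the momenta and the initial conditions fill a set of zero volume. Moreover, that set lies on the very energy surface at which the well opens.

In this paper we prove the following statements, both for microcanonical initial conditions and for the tangential shooting used in [3].

1. For every $E\le E_e$, the product $\xi\bar T$ has a limit $\alpha$, given by a variational formula, and $\alpha\ge(E_e-E)/2$.
2. At $E=E_e$, one always has $c\,\xi^{-2/3}\le\bar T\le C\xi^{-1}$ for small $\xi$.
3. At $E=E_e$, one has $\alpha>0$ if there is a nondegenerate elliptic periodic orbit. The Barbanis potential has infinitely many of them.

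Thus the low-noise law of [3] cannot continue to $\xi=0$, and islands raise the limiting exponent to $1$ rather than lowering it.

Section II defines the model, and Sec. III collects estimates on the energy fluctuations. The scaling law is proved in Sec. IV and the bound at the escape energy in Sec. V. Section VI deals with the islands, which are constructed for the Barbanis potential in Sec. VII. Conclusions are given in Sec. VIII.

## II. MODEL DESCRIPTION

Let $z=(q,p)\in\mathbb R^2\times\mathbb R^2$ and $H=\frac12|p|^2+V(q)$, with $V$ real analytic. We assume that there is a bounded domain $\Omega_0$ with smooth boundary such that:

- $V<E_e$ somewhere in $\Omega_0$, and $V\ge E_e$ on $\partial\Omega_0$;
- on $\partial\Omega_0$, equality holds only at finitely many saddle points of $V$, which are nondegenerate minima of $V|_{\partial\Omega_0}$.

Both models of [3] are of this type. For the Hénon–Heiles potential $V=\frac12(x^2+y^2)+x^2y-\frac13y^3$, we have $E_e=1/6$ and take the unit disc. On its boundary $V=\frac12+\frac13\sin3\phi$, where $\phi$ is the polar angle. For the Barbanis potential $V=\frac12(x^2+y^2)-xy^2$, we have $E_e=1/8$ and take the ellipse $2x^2+y^2<1$. On its boundary $V=\frac18+(x-\frac12)^2(2x+\frac32)$.

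The noisy trajectory $X_t=(q_t,p_t)$ solves
$$dq=p\,dt,\qquad dp=-\nabla V(q)\,dt+\sqrt{2\xi}\,dB_t,\tag{1}$$
where $B_t$ is a standard planar Brownian motion and $0<\xi\le1$. Its generator is
$$L=A+\xi\Delta_p,\qquad A=p\cdot\nabla_q-\nabla V\cdot\nabla_p .$$
We write $\varphi_t$ for the noiseless flow.

Fix any open disc $\Omega=\{|q|<R\}$ containing $\overline{\Omega}_0$, and put $D=\Omega\times\mathbb R^2$. The escape time $\tau$ is the first exit time from $D$. We set $T(z)=\mathbb E_z\tau$, with $T=0$ outside $D$. We cut off $V$ away from $\overline\Omega$ so that $\nabla V$ is globally Lipschitz, which does not affect $\tau$.

For $\min_{\Omega_0}V<E\le E_e$, let
$$W_E=\{q\in\Omega_0:V(q)<E\},\qquad \Sigma_E=\{z: q\in\overline\Omega_0,\ H(z)=E\}.$$
The shell $\Sigma_E$ is compact and invariant under $\varphi_t$. If $\theta$ is the direction of $p$, then $dz=dq\,d\theta\,dH$.

We consider two ensembles on $\Sigma_E$, with $q$ uniform in $W_E$ in both. In the *microcanonical* ensemble $\mu_E$, which is invariant, $\theta$ is uniform. In the *tangential* ensemble, $q\cdot p=0$ and $q\times p>0$.

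Given a probability measure $\nu$ on $\Sigma_E$, let $z$ have law $\nu$ and let $S$ be independent and uniform on $[1,2]$. We denote the law of $\varphi_S(z)$ by $\hat\nu$, and call $\nu$ *admissible* if $\hat\nu$ is absolutely continuous with respect to $\mu_E$.

The microcanonical ensemble is admissible, since $\hat\mu_E=\mu_E$. So is the tangential one. Indeed,
$$\frac{d}{dt}(q\cdot p)=2(E-V)-q\cdot\nabla V$$
is analytic in $q$ and positive at the bottom of the well, so the flow is transverse to the launching surface almost everywhere.

The average escape time is $\bar T=\int T\,d\nu$. Throughout, $\|\cdot\|$ is the $L^2$ norm in phase space, and constants denoted by $C$ do not depend on $\xi$.

## III. ENERGY FLUCTUATIONS

Itô's formula gives
$$dH=2\xi\,dt+\sqrt{2\xi}\,p\cdot dB_t .\tag{2}$$
The noise therefore heats the particle at the same mean rate in every part of phase space.

**Lemma 1.** *One has $T\le C/\xi$ on $D$. If $q\in\Omega_0$ and $H(z)<E_e$, then*
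$$T(z)\ge\frac{E_e-H(z)}{2\xi}.\tag{3}$$

*Proof.* Let $P=2R+2+\max_{\overline\Omega}|\nabla V|$ and $H_*=\frac12P^2+\max_{\overline\Omega}V$. By (2) and optional stopping, the mean time needed to escape or to reach $H\ge H_*$ is at most $(H_*-\min_{\overline\Omega}V)/(2\xi)$.

If $H\ge H_*$, then $|p|\ge P$. Integrating (1) twice shows that the particle escapes within unit time unless $\sqrt{2\xi}\,|\int_0^1B_t\,dt|\ge2$. By Chebyshev's inequality this has probability at most $1/3$. Repeating the attempt gives the upper bound.

To leave $\Omega_0$, a particle must first reach the energy $E_e$. By (2), the mean time to do so equals the right-hand side of (3). ∎

Since $T(X_{t\wedge\tau})+t\wedge\tau$ is a martingale, Hörmander's theorem [9] shows that $T$ is smooth in $D$ and $LT=-1$. The Markov property gives
$$T(z)\le t+\mathbb P_z(\tau>t)\sup T .\tag{4}$$
This has two consequences.

- **(a)** If the noiseless orbit of $z$ leaves $\overline\Omega$ at a positive time, then $\xi T(z)\to0$ as $\xi\to0$. This applies in particular when $H(z)\ge H_*$.
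- **(b)** For fixed $\xi$, $T(q,p)\to0$ as $q$ approaches a point of $\partial\Omega$ at which $p$ points strictly outward.

We next restrict functions to energy shells. Write
$$u^{E}(q,\theta)=u\big(q,\sqrt{2(E-V(q))}\,(\cos\theta,\sin\theta)\big).$$
Suppose that $u$ has bounded support and $u,\nabla_pu\in L^2$. Then $u$ is absolutely continuous on almost every ray in momentum space, so this trace is defined for every $E$.

Let $Q\subset W_E$ be compact, and let $E',E''$ be close to $E$. Along the rays over $Q$ we have $|\partial_Hu|\le C_Q|\nabla_pu|$. Integration in $H$ and the Cauchy–Schwarz inequality give
$$\int_{Q}\!\int|u^{E'}-u^{E''}|^2\,d\theta\,dq\le C_Q|E'-E''|\,\|\nabla_pu\|^2,\tag{5}$$
$$\int_{Q}\!\int|u^{E'}|^2\,d\theta\,dq\le C_Q\|u\|\,\|\nabla_pu\| .\tag{6}$$

The following lemma converts estimates on shells into estimates for any admissible ensemble.

**Lemma 2.** *Let $\nu$ be admissible at energy $E$, and let $\eta>0$. There are constants $M,C$ and a compact set $Q\subset W_E$ such that, for all small $\xi$ and all Borel functions $0\le f\le1$,*
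$$\mathbb E_\nu f(X_S)\le\eta+C\sup_{|E'-E|\le M\sqrt\xi}\Big(\int_Q\!\int f^{E'}\,d\theta\,dq\Big)^{1/2}.$$
*Moreover, $\mathbb P_\nu(\tau\le2)\to0$, and the law of $X_S$ converges weakly to $\hat\nu$.*

*Proof.* Gronwall's inequality gives
$$\sup_{t\le2}|X_t-\varphi_t(z)|\le C\sqrt\xi\,\sup_{t\le2}|B_t| .\tag{7}$$
This proves the last two assertions. It also lets us choose $M$ and $Q$ so that $X_S$ lies in the layer $\{q\in Q,\ |H-E|\le M\sqrt\xi\}$ with probability at least $1-\eta/2$. At the cost of $\eta/2$, we may assume that $f$ vanishes outside this layer.

Let $P_1f(z)=\mathbb E_zf(X_1)$. We use the Harnack inequality
$$(P_1f(z))^2\le e^{C|z-z'|^2/\xi}\,P_1f(z'),\tag{8}$$
whose proof follows the coupling method of [10]. Start $X$ at $z'$. Let $k(t)$ be the cubic polynomial with $(k,\dot k)(0)=z-z'$ and $(k,\dot k)(1)=0$. Then $X+(k,\dot k)$ starts at $z$ and ends at $X_1$. It solves (1) with the additional force $\ddot k+\nabla V(q+k)-\nabla V(q)$, which is bounded by $C|z-z'|$. Girsanov's theorem and the Cauchy–Schwarz inequality give (8).

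The law of $Y=\varphi_{S-1}(z)$ has a density with respect to $\mu_E$. Choose $M_1$ so large that the following three conditions hold on an event $G$ of probability at least $1-\eta/2$:

- this density is at most $M_1$ at $Y$;
- the momentum of $Y$ has modulus at least $1/M_1$;
- $|X_{S-1}-Y|\le M_1\sqrt\xi$.

On $G$, averaging (8) over a ball gives
$$(P_1f(X_{S-1}))^2\le C\xi^{-2}\int_{|z'-Y|\le\sqrt\xi}P_1f(z')\,dz' .$$
The shell is three-dimensional, so $\mathbb P(G,\ |Y-z'|\le\sqrt\xi)\le C\xi^{3/2}$ for each $z'$. Since (1) preserves phase volume,
$$\mathbb E\big[(P_1f(X_{S-1}))^2;G\big]\le C\xi^{-1/2}\int P_1f\,dz=C\xi^{-1/2}\int f\,dz .$$
The layer has width $2M\sqrt\xi$ in energy, and $\mathbb E_\nu f(X_S)=\mathbb E_\nu P_1f(X_{S-1})$. The claim follows. ∎

## IV. SCALING LAW OF THE AVERAGE ESCAPE TIME

Let $\mathcal T$ be the set of points whose whole noiseless orbit stays in $D$. It is contained in $\{H<H_*\}$, and hence is bounded. Define the space of first integrals
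$$\mathcal I=\{u:\ u,\nabla_pu\in L^2(D),\ \ u=0\text{ a.e. outside }\mathcal T,\ \ u\circ\varphi_t=u\text{ a.e. on }\mathcal T\text{ for all }t\}.$$
By the Poincaré inequality in $p$, this is a Hilbert space with norm $\|\nabla_pu\|$. The functional $2\int u-\|\nabla_pu\|^2$ therefore has a unique maximizer $U\in\mathcal I$, characterized by
$$\int\nabla_pU\cdot\nabla_pu\,dz=\int u\,dz\qquad\text{for all }u\in\mathcal I.\tag{9}$$

**Theorem 1.** *For every admissible ensemble $\nu$ at an energy $E\le E_e$,*
$$\lim_{\xi\to0}\xi\bar T=\alpha:=\int U^E\,d\hat\nu,\qquad \frac{E_e-E}{2}\le\alpha<\infty .\tag{10}$$
*In particular, $\bar T\sim\alpha/\xi$ with $\alpha>0$ whenever $E<E_e$.*

*Proof.* Put $U_\xi=\xi T$. These functions are uniformly bounded by Lemma 1, and
$$\xi^{-1}AU_\xi+\Delta_pU_\xi=-1\quad\text{in }D.\tag{11}$$
We use two cutoffs. The first, $\chi=\chi(H)\in[0,1]$, is smooth, equal to $1$ for $H\le H_*$ and to $0$ for $H\ge H_*+1$. The second, $\zeta=\zeta(|q|)$, equals $1$ for $|q|\le R-2d$, equals $0$ for $|q|\ge R-d$, and is linear in between. In the intermediate annulus $A\zeta=-p\cdot n/d$, where $n=q/|q|$. Set $v_\xi=\chi U_\xi$.

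*Step 1: energy estimate.* Multiply (11) by $\zeta\chi^2U_\xi$ and integrate. Since $A$ is divergence free and $A\chi=0$,
$$\int\zeta|\nabla_pv_\xi|^2=\int\zeta\chi^2U_\xi+\int\zeta U_\xi^2|\nabla_p\chi|^2-\frac1{2\xi}\int\chi^2U_\xi^2\,A\zeta .$$
The last term is at most $(2\xi d)^{-1}$ times the integral of $\chi^2U_\xi^2(p\cdot n)_+$ over the annulus. By (b) and dominated convergence, this bound tends to zero as $d\to0$ at fixed $\xi$. Using (a) on the support of $\nabla_p\chi$, we obtain
$$\|\nabla_pv_\xi\|^2\le\int\chi^2U_\xi+o(1)\qquad(\xi\to0).\tag{12}$$

*Step 2: weak limits are first integrals.* By (12), every sequence $\xi\to0$ has a subsequence along which $v_\xi$ and $\nabla_pv_\xi$ converge weakly in $L^2$, to some $v$ and $\nabla_pv$. By (a), $v$ is also the weak-$*$ limit of $U_\xi$.

Almost every point of $D\setminus\mathcal T$ leaves $\overline\Omega$ in forward time. Indeed, the orbits tangent to $\partial\Omega$ fill a set of dimension at most three, and by volume preservation almost every forward-trapped point belongs to $\mathcal T$. Thus (a) gives $v=0$ almost everywhere outside $\mathcal T$.

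Multiplying (11) by $\xi$ and passing to the limit gives $Av=0$ in $D$ in the sense of distributions. Hence $v\in\mathcal I$.

*Step 3: identification of the limit.* Let $u\in\mathcal I$ be bounded. Its invariance gives $\int u\,A(\zeta U_\xi)=0$. Multiplying (11) by $\zeta u$, we find
$$\int\zeta\,\nabla_pU_\xi\cdot\nabla_pu=\int\zeta u-\xi^{-1}\int uU_\xi\,A\zeta .$$
Along an orbit in $\mathcal T$, the function $k=R^2-|q|^2$ is positive for all times and $|\ddot k|\le C$. It follows that $\dot k^2\le2Ck$. Thus $|p\cdot n|\le C\sqrt d$ on the part of $\mathcal T$ lying over the annulus, and the last integral is $O(\sqrt d)$.

Letting $d\to0$, and recalling that $\chi=1$ on $\mathcal T$, we get $\int\nabla_pv_\xi\cdot\nabla_pu=\int u$. Bounded functions are dense in $\mathcal I$ by truncation. So $v$ satisfies (9), and $v=U$. In particular, $U$ is bounded and nonnegative.

Now (12), together with (9) for $u=U$, gives
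$$\limsup_{\xi\to0}\|\nabla_pv_\xi\|^2\le\int U=\|\nabla_pU\|^2 .$$
The convergence is therefore strong. With the Poincaré inequality,
$$\|v_\xi-U\|+\|\nabla_p(v_\xi-U)\|\to0 .\tag{13}$$

*Step 4: the ensemble average.* The Markov property and Lemmas 1 and 2 give $\xi\bar T=\mathbb E_\nu U_\xi(X_S)+o(1)$. Let $m$ be a common upper bound for the $U_\xi$. Fix $\eta>0$ and take $M,C,Q$ from Lemma 2.

Choose a continuous function $0\le g\le m$ on phase space whose restriction to $\Sigma_E$ is within $\varepsilon$ of $U^E$ in $L^1(\mu_E+\hat\nu)$. By (5), (6) and (13),
$$\sup_{|E'-E|\le M\sqrt\xi}\int_Q\!\int|U_\xi^{E'}-g^{E'}|\,d\theta\,dq\le C\varepsilon+o(1).$$
Applying Lemma 2 to $|U_\xi-g|/m$ yields
$$\limsup_{\xi\to0}\mathbb E_\nu|U_\xi-g|(X_S)\le m\eta+C\sqrt\varepsilon .$$
Also $\mathbb E_\nu g(X_S)\to\int g\,d\hat\nu$. Letting first $\varepsilon\to0$ and then $\eta\to0$ proves the limit in (10). The bounds on $\alpha$ follow from Lemma 1. ∎

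## V. LOWER BOUND AT THE ESCAPE ENERGY

At $E=E_e$, the inequality (3) gives no information. However, the exits are narrow near this energy. A particle may lose energy before it finds one, and (3) then applies to it.

**Theorem 2.** *For every admissible ensemble at $E=E_e$, there are constants $c,C>0$ such that, for all small $\xi$,*
$$c\,\xi^{-2/3}\le\bar T\le C\,\xi^{-1}.$$

*Proof.* The upper bound is Lemma 1. For the lower bound, fix $\delta>0$ and set
$$\epsilon=\xi^{1/3},\qquad \ell=\delta\,\xi^{-2/3},\qquad w=(1-T/\ell)_+ .$$
Now let $\chi(H)$ equal $1$ for $H\le E_e+\epsilon$, equal $0$ for $H\ge E_e+2\epsilon$, and be linear in between.

Multiply $LT=-1$ by $\chi^2w/\ell$ and integrate over $\Omega_0\times\mathbb R^2$. On $\{w>0\}$ we have $\nabla T=-\ell\nabla w$. Dropping a term of favorable sign, we get
$$\xi\int|\nabla_p(\chi w)|^2\le\xi\int w^2|\nabla_p\chi|^2+\frac12\int_{\partial\Omega_0\times\mathbb R^2}\chi^2w^2\,p\cdot n ,$$
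where $n$ is the outer normal of $\Omega_0$.

The first integral on the right is $O(\epsilon^{-1})$. In the second, $q$ ranges over arcs of length $O(\sqrt\epsilon)$ around the saddles, and $|p|=O(\sqrt\epsilon)$. That integral is therefore $O(\epsilon^2)$. Hence
$$\int_{\Omega_0\times\mathbb R^2}|\nabla_p(\chi w)|^2\le C\big(\epsilon^{-1}+\epsilon^2/\xi\big)=2C\xi^{-1/3},\tag{14}$$
with $C$ independent of $\delta$.

By (3), $w$ vanishes on the shell of energy $E_e-2\delta\xi^{1/3}$ inside $\Omega_0$. Take $M$ and $Q$ from Lemma 2 with $\eta=1/8$. For $|E'-E_e|\le M\sqrt\xi$ and small $\xi$, estimates (5) and (14) give
$$\int_Q\!\int|w^{E'}|^2\,d\theta\,dq\le C\big(2\delta\xi^{1/3}+M\sqrt\xi\big)\xi^{-1/3}\le3C\delta .$$
Fix $\delta$ small enough that Lemma 2 yields $\mathbb E_\nu w(X_S)^2\le1/4$, and hence $\mathbb E_\nu w(X_S)\le1/2$. Since $T\ge\ell(1-w)$,
$$\bar T\ge\mathbb E_\nu[T(X_S);\tau>S]\ge\ell\big(\tfrac12-o(1)\big).\qquad∎$$

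The exponent $2/3$ is close to the high-noise value $0.6611$ of [3]. The following calculation suggests why. It is a heuristic, in the spirit of Büttiker, Harris and Landauer [11], and is not used elsewhere.

Suppose that the Hénon–Heiles shells mix quickly and that islands can be neglected. Then $e=H-E_e$ diffuses with coefficient $\xi\langle|p|^2\rangle=3\xi/20$, and particles escape at the rate $4e_+/3$ found by Zhao and Du [12]. To leading order, $T$ is a decaying Airy function for $e>0$ and has slope $-1/(2\xi)$ for $e<0$. Matching at $e=0$ gives
$$\bar T\approx\frac{\mathrm{Ai}(0)}{2|\mathrm{Ai}'(0)|}\Big(\frac9{80}\Big)^{1/3}\xi^{-2/3}\approx0.33\,\xi^{-2/3}.$$
The high-noise fit of [3] is $0.3157\,\xi^{-0.6611}$.

## VI. ESCAPE FROM THE KAM ISLANDS

We now decide when the constant in (10) is positive.

**Lemma 3.** *For every $u\in\mathcal I$, one has $U^E>0$ $\mu_E$-almost everywhere on $\{u^E\ne0\}$. Consequently, for the microcanonical ensemble, $\alpha>0$ if and only if some $u\in\mathcal I$ has a nonzero trace on $\Sigma_E$.*

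*Proof.* By truncation we may take $u$ bounded. For $\ell>0$, let $w=(1-U/\ell)_+$. Then $u^2w\in\mathcal I$, and using it in (9) gives
$$\|\nabla_p(uw)\|^2+\ell^{-1}\int u^2w=\int w^2|\nabla_pu|^2\le\|\nabla_pu\|^2 .$$
Since $w^2\le w$, it follows that $\|uw\|\le\sqrt\ell\,\|\nabla_pu\|$. By (6), for every compact $Q\subset W_E$,
$$\int_Q\!\int|u^Ew^E|^2\,d\theta\,dq\le C_Q\sqrt\ell\,\|\nabla_pu\|^2 .$$
On $\{U^E=0\}$ we have $w^E=1$ for all $\ell$. Letting $\ell\to0$ shows that $u^E=0$ almost everywhere on that set. For the "only if" assertion, take $u=U$. ∎

Call a periodic orbit *nondegenerate elliptic* if its Poincaré map in the energy shell satisfies two conditions. Its multipliers are $e^{\pm i\vartheta}$ with $\vartheta$ real and $e^{ik\vartheta}\ne1$ for $1\le k\le4$. Its first Birkhoff coefficient, the twist, is nonzero.

We use the isoenergetic KAM theorem in its Whitney-smooth form [13,14], applied to the fourth-order Birkhoff normal form around such an orbit. It gives the following statement.

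> Every neighborhood of a nondegenerate elliptic orbit of energy $E$ contains an open set $N$ with smooth coordinates $(\phi_1,\phi_2,\rho,H)\in\mathbb T^2\times J\times J'$. Here $J$ and $J'$ are open intervals and $E\in J'$. There is a compact set $\mathcal C\subset J$ of positive length such that the tori of constant $(\rho,H)$ are invariant whenever $\rho\in\mathcal C$.

The coordinate $\rho$ is a smooth extension of the frequency ratio, and the twist is the required isoenergetic nondegeneracy. The smallness condition holds close to the orbit. At transverse actions of size $r$, the remainder of the normal form is $O(r^{5/2})$, while the Diophantine constant can be taken proportional to $r$.

**Theorem 3.** *If $\Sigma_{E_e}$ contains a nondegenerate elliptic periodic orbit, then at $E=E_e$*
$$\bar T\sim\alpha/\xi\quad\text{with }\alpha>0,$$
*for both the microcanonical and the tangential ensemble.*

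*Proof.* Take $N\subset\Omega_0\times\mathbb R^2$ as above. With $|\cdot|$ denoting length, define
$$F(\rho)=\min\big\{|\mathcal C\cap(-\infty,\rho]|,\ |\mathcal C\cap[\rho,\infty)|\big\}.$$
This function is Lipschitz, is not identically zero, and has compact support in $J$. It is constant on each gap of $\mathcal C$.

Let $\kappa$ be smooth and compactly supported in $J'$, with $\kappa(E_e)=1$. Put $u=F(\rho)\kappa(H)$ on $N$ and $u=0$ elsewhere. An orbit meeting the support of $u$ either lies on one of the invariant tori or remains in one gap between them. So $u$ is a Lipschitz first integral, and $u\in\mathcal I$.

The set $O=\{u\ne0\}\cap\Sigma_{E_e}$ is nonempty, invariant and open in the shell. By Lemma 3, $U^{E_e}>0$ almost everywhere on $O$. Invariance gives $\hat\nu(O)=\nu(O)$, so it suffices to show that $\nu(O)>0$. This is clear for the microcanonical ensemble.

For the tangential ensemble, choose a recurrent orbit in $O$ that never meets $\{q=0\}$ or $\{p=0\}$. Almost every orbit has these properties. On it $|q|^2$ is not strictly monotone, so $q\cdot p=0$ at some time, and then $q\times p\ne0$. Replacing $u(q,p)$ by the first integral $u(q,-p)$ if necessary, we may assume that $q\times p>0$. The open set $O$ then meets the launching surface, and $\nu(O)>0$. ∎

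## VII. ISLANDS OF THE BARBANIS POTENTIAL

**Theorem 4.** *The Barbanis system has infinitely many nondegenerate elliptic periodic orbits in $\Sigma_{1/8}$. Hence, for both ensembles and every $0<E\le1/8$, one has $\bar T\sim\alpha/\xi$ with $\alpha>0$.*

We find the orbits near a homoclinic loop. The reduction to a limiting return map is due to Lerman [15], to Mielke, Holmes and O'Reilly [16], and to Grotta Ragazzo [17]. The linear stability of the corresponding orbits in Hénon–Heiles-type potentials was studied in [18]. We give the derivation because we also need the twist.

*Proof. Step 1: the loop.* Let $q_*=(1/2,1/\sqrt2)$ be one of the saddles. The line $q=\sigma q_*$ is invariant, with $\ddot\sigma=-\sigma+\sigma^2$. It carries the homoclinic solution
$$\sigma=1-\tfrac32\operatorname{sech}^2(t/2).$$
The transverse eigenvalue of the Hessian of $V$ on this line is $1+\sigma$. Transverse variations therefore obey
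$$\ddot h+\big[\omega^2-\tfrac32\operatorname{sech}^2(t/2)\big]h=0,\qquad\omega=\sqrt2 .$$

This is the Pöschl–Teller scattering problem [19]. Up to a rotation on each side, it maps the complex amplitude of $h$ at $t=-\infty$ to that at $t=+\infty$ by
$$\Lambda Z=aZ+b\bar Z,\qquad a=\sqrt{1+b^2},\qquad b=\frac{\cosh(\frac\pi2\sqrt{23})}{\sinh(\frac\pi2\sqrt{32})}.$$
Here $a^{-2}$ is the transmission probability. Since $\sqrt{32}-\sqrt{23}>0.86$, we have $0<b<1.01\,e^{-1.35}<0.27$. Thus
$$0<K:=4\omega b<2.\tag{15}$$

*Step 2: the return map.* By the theorem of Moser and Rüssmann [20], there are analytic symplectic coordinates $(r_1,r_2,Z)$ near the saddle in which $H$ depends only on $r_1r_2$ and $I=|Z|^2/2$. Its expansion is $H=E_e-r_1r_2+\omega I+\cdots$. The loop arrives along the positive $r_1$ axis and leaves along the positive $r_2$ axis.

On the level $H=E_e$ we have $r_1r_2=\omega I+O(I^2)>0$ for small $Z\neq0$. An orbit entering through a section $r_1=d$ therefore leaves through $r_2=d$, after a time $-\ln I+\text{const}+O(I\ln I)$. During the passage $Z$ is rotated by the angle
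$$2\omega\ln|Z|+\text{const}+O(I\ln I).$$

The map along the rest of the loop is analytic and fixes $Z=0$. Its linear part is $\Lambda$, up to rotations, because the linearized flow only rotates $Z$ along the two axes.

Rescale $Z$ by $\delta_j=\delta_0e^{-\pi j/\omega}$, and choose $\delta_0$ to cancel the constant phases. After conjugation by a fixed rotation, the rescaled return maps converge as $j\to\infty$ to
$$\mathcal F(Z)=\Lambda Z\;e^{2i\omega\ln|\Lambda Z|}.$$
The convergence holds with all derivatives on compact subsets of $\mathbb C\setminus\{0\}$.

*Step 3: a fixed point.* Write an orbit of $\mathcal F$ as $Z_n=e^{x_n+i\phi_n}$, and put
$$\Lambda Z_n=e^{x_{n+1}+i\phi_n'},\qquad s_n=x_{n+1}-x_n .$$
Adding and subtracting the relations
$$e^{s}=ae^{i(\phi-\phi')}+be^{-i(\phi+\phi')},\qquad e^{-s}=ae^{-i(\phi-\phi')}-be^{-i(\phi+\phi')},$$
which express $\Lambda$ and $\Lambda^{-1}$, gives $\cosh s=a\cos(\phi-\phi')$ and $\sinh s=b\cos(\phi+\phi')$. For $0<\phi<\pi/2$ this means
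$$\phi-\phi'=\gamma(s):=\arccos\frac{\cosh s}{a},\qquad \frac\pi2-\phi-\phi'=\psi(s):=\arcsin\frac{\sinh s}{b}.$$
The relation $\phi_n=\phi'_{n-1}+2\omega x_n$ becomes
$$\psi(s_n)-\psi(s_{n-1})-\gamma(s_n)-\gamma(s_{n-1})+4\omega x_n=0 .$$

There is a fixed point $x_*=\gamma(0)/(2\omega)$, near which $(x_n,s_n)$ are coordinates. Put $y_n=x_n-x_*$, multiply by $b$ and expand:
$$s_n-s_{n-1}+Ky_n+\tfrac12(s_n^2+s_{n-1}^2)+\frac{a^2}{6b^2}(s_n^3-s_{n-1}^3)=O(s^4).\tag{16}$$
The multipliers are $e^{\pm i\vartheta}$, with $4\sin^2(\vartheta/2)=K$. By (15), $0<\vartheta<\pi/2$, so there is no resonance of order at most four.

*Step 4: the twist.* Up to a nonzero factor, the first Birkhoff coefficient is the $\varepsilon^2$ correction to the frequency $\vartheta_\varepsilon$ in the formal solution
$$y_n=2\varepsilon\cos t+\varepsilon^2(c_0+2c_2\cos2t)+O(\varepsilon^3),\qquad t=n\vartheta_\varepsilon .$$
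At order $\varepsilon^2$, the quadratic term of (16) equals $2K(1-\cos\vartheta\cos2t)$. The linear part multiplies constants by $K$, and multiplies $\cos2t$ by $K-4\sin^2\vartheta=K(K-3)$. Hence
$$c_0=-2,\qquad c_2=\frac{2-K}{2(K-3)} .$$
At order $\varepsilon^3$, the coefficient of $\cos t$ receives $2K(4-K)c_2$ from the quadratic term and $-K^2a^2/b^2$ from the cubic term. Therefore
$$4\sin^2\frac{\vartheta_\varepsilon}2=K-\frac{K\varepsilon^2}{2}\left[\frac{(4-K)(2-K)}{3-K}+\frac{Ka^2}{b^2}\right]+o(\varepsilon^2).$$
By (15), both terms in the bracket are positive. The twist is nonzero.

A nondegenerate elliptic fixed point persists under $C^3$-small area-preserving perturbations. Each large $j$ thus gives a nondegenerate elliptic periodic orbit near the loop. These orbits enter $\Omega_0$, so they belong to the invariant shell $\Sigma_{1/8}$. Theorems 1 and 3 complete the proof. ∎

For the Hénon–Heiles potential the same reduction applies, with $\omega=\sqrt3$ and $b=\cosh(\frac\pi2\sqrt{47})/\sinh(\frac\pi2\sqrt{48})$. This gives $K\approx6.18>4$, so the fixed point is hyperbolic and the construction fails.

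Islands at $E=1/6$ are clearly visible in the Poincaré section of [3]. Computer-assisted proofs give elliptic periodic orbits in an energy interval containing $1/6$ [21], and invariant tori around stable families of this system [22]. We do not know of a verification of the twist at $E=1/6$ itself, and we do not claim one. For this potential at this single energy, the hypothesis of Theorem 3 remains an assumption.

## VIII. CONCLUSIONS

The average time of noise-activated escape satisfies $\xi\bar T\to\alpha$, where $\alpha$ is determined by the first integrals of the noiseless flow. The limiting exponent is exactly $1$ at all energies below the escape energy. It is also $1$ at the escape energy for the Barbanis potential, and for any well with a nondegenerate elliptic orbit at that energy. For the Hénon–Heiles system at $E=1/6$ we have proved, with no further hypothesis, that $\xi\bar T$ converges and that $\bar T\ge c\,\xi^{-2/3}$.

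The exponent $0.2454$ of [3] therefore cannot describe the limit $\xi\to0$. Our estimates are asymptotic and do not identify what produced that slope in the simulated range. A finite integration time, which removes the rare long trajectories, is one possibility.

Two questions remain. One is to verify the twist of a Hénon–Heiles island at $E=1/6$, which by Theorem 3 would give the exponent $1$ there as well. The other is to justify the Airy approximation of Sec. V as an intermediate regime when the islands are small.

## REFERENCES

[1] C. S. Rodrigues, A. P. S. de Moura and C. Grebogi, Phys. Rev. E **82**, 026211 (2010).

[2] E. G. Altmann and A. Endler, Phys. Rev. Lett. **105**, 244102 (2010).

[3] A. R. Nieto, J. M. Seoane and M. A. F. Sanjuán, *Noise activates escapes in closed Hamiltonian systems*, arXiv:2110.07284.

[4] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed. (Springer, 2012).

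[5] D. Dolgopyat and L. Koralov, *Averaging of Hamiltonian flows with an ergodic component*, arXiv:0901.2776.

[6] H. Berestycki, F. Hamel and N. Nadirashvili, Commun. Math. Phys. **253**, 451 (2005).

[7] P. Constantin, A. Kiselev, L. Ryzhik and A. Zlatoš, Ann. Math. **168**, 643 (2008).

[8] G. Iyer, A. Novikov, L. Ryzhik and A. Zlatoš, *Exit times of diffusions with incompressible drift*, arXiv:0911.2294.

[9] L. Hörmander, Acta Math. **119**, 147 (1967).

[10] A. Guillin and F.-Y. Wang, J. Differential Equations **253**, 20 (2012).

[11] M. Büttiker, E. P. Harris and R. Landauer, Phys. Rev. B **28**, 1268 (1983).

[12] H. J. Zhao and M. L. Du, *Escape rates of the Hénon–Heiles system*, arXiv:nlin/0701028.

[13] J. Pöschel, Commun. Pure Appl. Math. **35**, 653 (1982).

[14] H. W. Broer and G. B. Huitema, J. Differential Equations **90**, 52 (1991).

[15] L. M. Lerman, Selecta Math. Soviet. **10**, 297 (1991).

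[16] A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations **4**, 95 (1992).

[17] C. Grotta Ragazzo, Commun. Pure Appl. Math. **50**, 105 (1997).

[18] S. N. Fedotkin, A. G. Magner and M. Brack, *Analytic approach to bifurcation cascades in a class of generalized Hénon–Heiles potentials*, arXiv:0804.0118.

[19] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, 3rd ed. (Pergamon, 1977), §25, Problem 4.

[20] J. Moser, Commun. Pure Appl. Math. **11**, 257 (1958); H. Rüssmann, Math. Ann. **154**, 285 (1964).

[21] G. Arioli and P. Zgliczyński, Nonlinearity **16**, 1833 (2003).

[22] R. Barrio and D. Wilczak, Nonlinear Dyn. **102**, 403 (2020).
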